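\documentclass[12pt,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\qed}{\hfill{\rule{7pt}{7pt}}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ql}{{\mathbb Q}_\ell}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\Flb}{\bar{\mathbb F}_\ell}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Fr}{{\rm Fr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{The Kato--Saito formula by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Kato and Saito which expresses the Euler characteristic of a smooth $\ell$-adic sheaf, in any dimension and over any perfect field, by the degree of its Swan class. The logarithmic intersection numbers in the formula are the values at $n=0$ of linearly recurrent sequences that count points for $n\ge1$. The Lefschetz formula for these numbers thus follows from Grothendieck's trace formula.
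\end{abstract}

Consider a finite \'etale morphism $f:V\to U$ of smooth separated schemes of pure dimension $d$ over a perfect field $F$. To an open and closed subscheme $\Gamma$ of $V\times_UV\setminus\Delta_V$, Kato and Saito \cite{KS} attach a $0$-cycle class $(\Gamma,\Delta_{\overline V})^{\log}$ on the boundary of $V$. They prove the trace formula
\begin{equation}
\Tr(\Gamma^*:H^*_c(V_{\bar F},\Ql))=\deg\,(\Gamma,\Delta_{\overline V})^{\log}
\label{eqLef}
\end{equation}
(\cite{KS} Proposition 3.2.4). Out of these classes they build the Swan class $\Sw(\cF)$ of a smooth $\Flb$-sheaf or $\Qlb$-sheaf $\cF$ on a connected $U$. Their main theorem (\cite{KS} Theorem 4.2.9) is the equality
\begin{equation}
\chi_c(U_{\bar F},\cF)=\rank\cF\cdot\chi_c(U_{\bar F},\Ql)-\deg\Sw(\cF),
\label{eqGOS}
\end{equation}
which for curves is the Grothendieck--Ogg--Shafarevich formula. We prove (\ref{eqLef}) in Corollary \ref{corLef} and (\ref{eqGOS}) in Theorem \ref{thmGOS}, in the same generality and without using any result of \cite{KS}.

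The right hand side of (\ref{eqLef}) is computed on an alteration $Z$ of a compactification of $V$, by intersecting with the log diagonal $\delta$ in the log product $(Z\times Z)^\sim$. By specialization, we may take $F$ finite. We enlarge the log product to a scheme $N$, by allowing the ratios of the equations of the boundary to vanish. The partial Frobenius $\Fr\times1$ lifts to an endomorphism $\psi$ of $N$, and $\psi$ is invertible on cohomology (Proposition \ref{prpsi}). For $n\ge1$, the twisted diagonal $\psi^n\circ\delta$ does not meet the correspondence on the boundary. The intersection number then simply counts the points $v$ with $(\Fr^nv,v)\in\Gamma$, and this count is the trace of $\Fr^{n*}\Gamma^*$. By the Cayley--Hamilton theorem, the identity is a linear combination of the positive powers of any invertible operator. So the equality for $n\ge1$ implies the equality for $n=0$, which is (\ref{eqLef}). For example, if $\Gamma$ is the graph of $v\mapsto v+1$ on the affine line over ${\mathbb F}_q$, the count is $q^n$, and its value $1$ at $n=0$ is the Swan conductor of the Artin--Schreier sheaf.

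This argument takes the place of Section 2 of \cite{KS}. There, (\ref{eqLef}) is obtained through a formula for more general correspondences (Theorem 2.3.4), which we bypass and do not reprove. That route requires the cohomology of the log blow-up with mixed support conditions, a comparison lemma of Faltings for it, the K\"unneth formula and duality to turn cycles into operators, and the behavior of cycle classes with supports under alterations. Here a Gysin sequence with constant coefficients and Grothendieck's trace formula suffice, and the alteration enters only through the projection formula for $0$-cycles. The scheme $N$ also shortens the construction of $(\Gamma,\Delta_{\overline V})^{\log}$. The boundary computation in \cite{KS} Proposition 3.2.2 becomes the remark that a cycle on a line bundle which misses the zero section is rationally trivial.

Several ideas come from earlier work. The classes, the plan for showing that they are well defined, and the equation in the proof of Lemma \ref{lmbal} are due to Kato and Saito. Recovering the trace of an automorphism from its Frobenius twists, after reduction to a finite field, is the method of Deligne and Lusztig \cite{DL} \S3. The passage from (\ref{eqLef}) to (\ref{eqGOS}) uses Deligne's argument with Brauer characters \cite{Il}, as in \cite{KS}. Pink \cite{Pink} found that the log blow-up separates the graph of Frobenius from a correspondence along the boundary. The closest precedent of Proposition \ref{prpsi} is a formula of Lafforgue \cite{Laf} Proposition IV.6, in the form given by Varshavsky \cite{Va}, which writes the intersection numbers with these graphs as alternating sums of traces of Frobenius on the strata. Frobenius twists also occur in \cite{KS} Proposition 2.3.6, where the deduction runs in the opposite direction. A refinement of (\ref{eqGOS}) by the Lefschetz--Verdier formalism is given by Abbes and Saito \cite{AS}. To our knowledge, the use of the endomorphism $\psi$ and the deduction of (\ref{eqLef}) from a point count are new.

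Section 1 introduces $N$ and $\psi$. Section 2 constructs the class $(\Gamma,\Delta_{\overline V})^{\log}$ and proves (\ref{eqLef}). Section 3 recalls the Swan class and proves (\ref{eqGOS}).

\tableofcontents

\bigskip
\noindent
{\Large \bf Notation}

\medskip
Throughout, $F$ is a perfect field of characteristic $p\ge0$ with algebraic closure $\bar F$, and $\ell\neq p$ is a prime. Except in one specialization argument, all schemes are separated and of finite type over $F$. A compactification of $V$ is a proper scheme in which $V$ is open and dense. A trace on $H^*_c$ is the alternating sum of the traces on the $H^j_c$.

A morphism $\varphi:A\to B$ of smooth schemes and a closed subset $R\subset B$ give a Gysin map $\varphi^!:CH_*(R)\to CH_*(\varphi^{-1}(R))$. These maps are compatible with composition, with enlarging $R$, and with restriction to open subschemes. If $\varphi$ is proper and $\varphi_*[A]=m[B]$, the projection formula says that $\varphi_*\varphi^!=m$ on $CH_*(R)$ (\cite{Fu} Chapter 6 and Proposition 8.1.1). On smooth quasi-projective schemes, the cycle class map ${\rm cl}:CH^j(A)\to H^{2j}(A_{\bar F},\Ql(j))$ commutes with pull-back. If $A$ is projective, the trace map sends the class of a $0$-cycle to its degree (\cite{Mi} Chapter VI, \S\S9--11).

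\section{An enlarged log product}

The scheme $N$ is defined in \S1.1. Its endomorphism $\psi$, which exists when $F$ is finite, is the subject of \S1.2.

In this section, $Z$ is smooth of pure dimension $d$, and $D_1,\ldots,D_r$ are smooth divisors of $Z$, not necessarily connected. We assume that $D_I=\bigcap_{i\in I}D_i$ is smooth of pure codimension $|I|$ for each $I\subset\{1,\ldots,r\}$. We write
$$D=\bigcup_iD_i,\qquad W=Z\setminus D,\qquad D_I^\circ=D_I\setminus\bigcup_{i\notin I}D_i.$$

\subsection{The scheme $N$ and its boundary}

Let $s_i$ and $t_i$ be the canonical sections of the line bundles ${\rm pr}_1^*O(D_i)$ and ${\rm pr}_2^*O(D_i)$ on $Z\times Z$.

\begin{df}\label{dfN}
1. We denote by $N$ the scheme over $Z\times Z$ classifying families of linear maps $u_i:{\rm pr}_2^*O(D_i)\to{\rm pr}_1^*O(D_i)$, $1\le i\le r$, such that $u_i(t_i)=s_i$. We write $\pi:N\to Z$ for the second projection and put $E=\pi^{-1}(D)$.

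2. The log product $(Z\times Z)^\sim\subset N$ is the open subscheme where all the $u_i$ are invertible. The log diagonal $\delta:Z\to(Z\times Z)^\sim\subset N$ is the lifting of the diagonal given by $u_i={\rm id}$.

3. A subset $R\subset N$ is balanced if it is closed in $N$ and contained in $(Z\times Z)^\sim$.
\end{df}

After trivializing the line bundles locally, we have
\begin{equation}
N=\Spec O_{Z\times Z}[u_1,\ldots,u_r]/(s_1-u_1t_1,\ldots,s_r-u_rt_r).
\label{eqN}
\end{equation}
Inverting the $u_i$ gives the usual charts of the log product of \cite{KS} \S1.1. The equations also show that $(Z\times Z)^\sim\setminus E=W\times W$.

\begin{lm}\label{lmN}
1. The scheme $N_I=\pi^{-1}(D_I^\circ)$ is a vector bundle over $D_I\times D_I^\circ$.

2. The map $\pi:N\to Z$ is smooth of relative dimension $d$.

3. If $R$ is balanced, the map $CH_*(R\cap E)\to CH_*(E)$ is zero.
\end{lm}

\pf
1. Over $D_I^\circ$, the function $t_i$ is zero for $i\in I$ and invertible for $i\notin I$. So the $i$-th equation in (\ref{eqN}) reads $s_i=0$ and leaves $u_i$ free if $i\in I$, and it determines $u_i$ if $i\notin I$.

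2. At a point of $N_I$, the differentials of the equations relative to the second factor $Z$ are $ds_i$ for $i\in I$ and $ds_i-t_i\,du_i$ for $i\notin I$. They are linearly independent.

3. On $E_i=\pi^{-1}(D_i)$, no equation involves $u_i$. Thus $E_i$ is a line bundle over its closed subscheme $u_i=0$. An integral closed subscheme of $R\cap E$ is closed in some $E_i$ and misses the zero section. Its class in $CH_*(E_i)$ vanishes, because the Gysin map of the zero section is an isomorphism (\cite{Fu} Theorem 3.3 and Corollary 6.5).
\qed

\begin{lm}\label{lmbal}
Let $h:Z\to X$ be a morphism and $B$ an effective Cartier divisor of $X$ such that $h^*B=\sum_ie_iD_i$ with all $e_i>0$. Then the closure of $W\times_XW$ in $N$ is balanced.
\end{lm}

\pf
Let $\nu$ be a point of the closure. Since $X$ is separated, the two projections of $\nu$ have the same image in $X$. Take an equation $b$ of $B$ at this image. Near $\nu$, we have ${\rm pr}_1^*h^*b=a\prod s_i^{e_i}$ and ${\rm pr}_2^*h^*b=a'\prod t_i^{e_i}$ for units $a$ and $a'$. On $W\times_XW$ these two functions agree and the $t_i$ are invertible, so that
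$$a\prod_iu_i^{e_i}=a'.$$
This equation persists at $\nu$. Hence no $u_i$ vanishes at $\nu$.
\qed

\subsection{The partial Frobenius}

Suppose that $F={\mathbb F}_q$, and write $\Fr$ for the $q$-th power endomorphism of any scheme over $F$. We have $\Fr^*O(D_i)=O(D_i)^{\otimes q}$, and the canonical section pulls back to its $q$-th power. Since $s_i=u_it_i$ implies $s_i^q=(s_i^{q-1}u_i)t_i$, the formula
\begin{equation}
\psi(x,y,(u_i)_i)=\bigl(\Fr\,x,\ y,\ (s_i^{q-1}u_i)_i\bigr)
\label{eqpsi}
\end{equation}
defines an endomorphism $\psi$ of $N$. It lifts $\Fr\times1$ and satisfies $\pi\circ\psi=\pi$. We put $\delta_n=\psi^n\circ\delta:Z\to N$.

\begin{pr}\label{prpsi}
1. For $n\ge1$, we have $\delta_n^{-1}((Z\times Z)^\sim)=W$, and the restriction of $\delta_n$ to $W$ is $(\Fr^n,1):W\to W\times W$.

2. For every $j$, the endomorphism $\psi^*$ of $H^j(N_{\bar F},\Ql)$ is invertible.
\end{pr}

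\pf
1. The map $\delta_n$ lifts $(\Fr^n,1)$ and hence sends $W$ into $W\times W$. If $z\in D_i$, then $s_i$ vanishes at $\delta_{n-1}(z)$. So $u_i$ vanishes at $\delta_n(z)$, by (\ref{eqpsi}).

2. The map $\psi$ preserves $N_I$ and covers the endomorphism $\Fr\times1$ of $D_I\times D_I^\circ$. The latter is a finite universal homeomorphism, and a vector bundle has the same cohomology as its base. By Lemma \ref{lmN}.1, $\psi^*$ is therefore invertible on the cohomology of $N_I$.

List the subsets $I$ in order of non-decreasing cardinality. For a given $I$, let $N'$ be the union of the $N_J$ with $J$ preceding $I$, and put $N''=N'\cup N_I$. Both are open in $N$ and stable under $\psi$, and $N_I$ is a smooth closed subscheme of $N''$ of codimension $|I|$. Consider the Gysin sequence
$$\cdots\to H^{j-2|I|}(N_{I,\bar F},\Ql(-|I|))\to H^j(N''_{\bar F},\Ql)\to H^j(N'_{\bar F},\Ql)\to\cdots.$$
Its first term is identified with the cohomology of $N''$ with supports in $N_I$ by multiplication by the Thom class. As $\pi$ is smooth, this class is the pull-back of the Thom class of $D_I^\circ$, and so it is fixed by $\psi^*$. Thus $\psi^*$ acts on the sequence, and we conclude by induction and the five lemma.
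\qed

\section{The log intersection product and its degree}

We construct the class $(\Gamma,\Delta_{\overline V})^{\log}$ in \S2.1 and compute its degree in \S2.2.

In this section, $f:V\to U$ is a finite \'etale morphism of smooth schemes of pure dimension $d$, and $\Gamma$ is an open and closed subscheme of $V\times_UV\setminus\Delta_V$. Thus $\Gamma$ is closed in $V\times V$, and its projections $p_1,p_2:\Gamma\to V$ are finite \'etale.

\subsection{Construction of the class}

\begin{df}\label{dfext}
1. Let $W\subset Z$ be as in Section 1 and $g:W\to V$ a morphism. Put $T=(g\times g)^{-1}(\Gamma)$. An extension of $\Gamma$ to $N$ consists of a balanced subset $R\subset N$ with $R\cap(W\times W)=T$ and of a class $c\in CH_d(R)$ whose restriction to $T$ is $(g\times g)^![\Gamma]$.

2. Let $Y$ be a compactification of $V$. A model of degree $m\ge1$ over $Y$ is a morphism $\bar g:Z\to Y$, with $Z$ proper and smooth of pure dimension $d$, having the following properties.

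{\rm (a)} $W=\bar g^{-1}(V)$ is the complement of a simple normal crossings divisor $D$. We take its irreducible components as $D_1,\ldots,D_r$.

{\rm (b)} The restriction $g:W\to V$ is generically finite on each component, and $g_*[W]=m[V]$.

{\rm (c)} The map $f\circ g$ extends to $h:Z\to X$, for some compactification $X$ of $U$ in which $U$ is the complement of an effective Cartier divisor $B$.
\end{df}

Models are provided by de Jong's theorem (\cite{dJ} Theorem 4.1): given a proper integral scheme and a nowhere dense closed subset, there is a generically finite surjection from a connected smooth projective scheme on which the inverse image of the subset is a simple normal crossings divisor. Applying it to each component of an effective $d$-cycle on a proper scheme, and taking a disjoint union with suitable repetitions, we realize a positive multiple of the cycle as the image of the fundamental class. Now choose $X$ as in (c), by Nagata's theorem and a blow-up, and apply this to the closure of the graph of $f$ in $Y\times X$. We obtain a model over $Y$ with $Z$ projective.

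On a model, extensions exist. Indeed, $W$ is proper over $U$ and dense in $Z$, so $h^{-1}(U)=W$ and $h^*B$ has support $D$. Since $T\subset W\times_XW$, the closure $R$ of $T$ in $N$ is balanced by Lemma \ref{lmbal}. We may take for $c$ the closure of any cycle representing $(g\times g)^![\Gamma]$.

As $T$ does not meet the diagonal of $W$, every extension satisfies $\delta^{-1}(R)\subset D$. It therefore gives a class $\delta^!c\in CH_0(D)$.

\begin{pr}\label{prindep}
The class
\begin{equation}
\frac1m\,\bar g_*\delta^!c\in CH_0(Y\setminus V)\otimes\Q
\label{eqclass}
\end{equation}
depends neither on the extension $(R,c)$ nor on the model over $Y$.
\end{pr}

\pf
Consider two extensions on the same model. Taking the union of the balanced subsets, we may assume that they have the same $R$. The difference of the classes vanishes on $T=R\setminus E$, so it comes from $CH_d(R\cap E)$. Its image in $CH_0(D)$ can be computed by $\delta^!:CH_d(E)\to CH_0(D)$, and is zero by Lemma \ref{lmN}.3.

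Next let $k:Z'\to Z$ be a $Y$-morphism of models with $k_*[Z']=e[Z]$, so that $m'=em$. Write $k^*D_i=\sum_je_{ij}D'_j$. The formula $u_i=\bigotimes_j(u'_j)^{\otimes e_{ij}}$ defines a lifting $\kappa:N'\to N$ of $k\times k$ with $\kappa\circ\delta'=\delta\circ k$. Each $D'_j$ occurs in some $k^*D_i$, so $\kappa^{-1}((Z\times Z)^\sim)=(Z'\times Z')^\sim$. Hence, if $(R,c)$ is an extension to $N$, then $(\kappa^{-1}(R),\kappa^!c)$ is an extension to $N'$. Since
$$k_*\delta^{\prime!}\kappa^!c=k_*k^!\delta^!c=e\cdot\delta^!c,$$
the two models give the same class (\ref{eqclass}).

Finally, let $Z_1$ and $Z_2$ be any two models, of degrees $m_1$ and $m_2$. The components of $Z_1\times_YZ_2$ that dominate a component of $Y$, taken with their multiplicities, form a $d$-cycle with images $m_2[Z_1]$ and $m_1[Z_2]$. Applying de Jong's theorem to this cycle, we obtain a model which maps to both $Z_1$ and $Z_2$ as in the preceding paragraph.
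\qed

If $Y'\to Y$ is a morphism of compactifications of $V$, a model over $Y'$ is also a model over $Y$. So the classes (\ref{eqclass}) are compatible with push-forward, and define an element
$$(\Gamma,\Delta_{\overline V})^{\log}\in CH_0(\overline V\setminus V)_\Q=\varprojlim_Y\,\bigl(CH_0(Y\setminus V)\otimes\Q\bigr).$$
For the extension obtained by taking closures, (\ref{eqclass}) is the formula by which this element is defined in \cite{KS} \S3.2.

\subsection{The trace formula}

The operator $\Gamma^*=p_{1*}p_2^*$ on $H^j_c(V_{\bar F},\Ql)=H^j_c(U_{\bar F},f_*\Ql)$ is induced by an endomorphism $\gamma$ of the smooth sheaf $f_*\Ql$. The stalk of this sheaf at $x\in U(\bar F)$ is the space of functions $\phi$ on $f^{-1}(x)$, and
$$(\gamma\phi)(v)=\sum_{(v,w)\in\Gamma}\phi(w).$$

\begin{lm}\label{lmcount}
Suppose that $F={\mathbb F}_q$ and $n\ge1$. Then $(\Fr^n,1):V\to V\times V$ is transversal to $\Gamma$. The inverse image $\Gamma_n\subset V$ of $\Gamma$ is thus finite \'etale over $F$, and we have
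$$\#\Gamma_n(\bar F)=\Tr(\Fr^{n*}\Gamma^*:H^*_c(V_{\bar F},\Ql)).$$
\end{lm}

\pf
Transversality holds because $p_1$ is \'etale and the differential of $\Fr^n$ is zero.

For a smooth $\Qlb$-sheaf $\cG$ on $U$, Grothendieck's trace formula (\cite{SGA} Rapport, Th\'eor\`eme 3.2) reads
$$\Tr(\Fr^{n*}:H^*_c(U_{\bar F},\cG))=\sum_{x\in U({\mathbb F}_{q^n})}\Tr(\Fr^{n*}:\cG_x).$$
Decompose $f_*\Qlb$ into the generalized eigensheaves $\cG_\lambda$ of $\gamma$. On the stalks and on the cohomology of $\cG_\lambda$, the operator $\gamma-\lambda$ is nilpotent and commutes with Frobenius. Multiplying the formula for $\cG_\lambda$ by $\lambda$ and summing, we get
$$\Tr(\Fr^{n*}\Gamma^*:H^*_c(V_{\bar F},\Ql))=\sum_{x\in U({\mathbb F}_{q^n})}\Tr(\Fr^{n*}\gamma:(f_*\Ql)_x).$$
Since $(\Fr^{n*}\gamma\phi)(v)=\sum_{(\Fr^nv,w)\in\Gamma}\phi(w)$, the term at $x$ is the number of points of $\Gamma_n(\bar F)$ above $x$. Every point of $\Gamma_n(\bar F)$ lies above $U({\mathbb F}_{q^n})$, because $\Gamma\subset V\times_UV$.
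\qed

\begin{thm}\label{thmLef}
Let $W\subset Z$ be as in Section 1, with $Z$ projective, and let $g:W\to V$ be a proper morphism with $g_*[W]=m[V]$. For every extension $(R,c)$ of $\Gamma$ to $N$, we have
\begin{equation}
\deg\delta^!c=m\cdot\Tr(\Gamma^*:H^*_c(V_{\bar F},\Ql)).
\label{eqmain}
\end{equation}
\end{thm}

\pf
Suppose first that $F={\mathbb F}_q$, and let $n\ge1$. As $R$ is balanced, $\delta_n^{-1}(R)$ is contained in $W$ by Proposition \ref{prpsi}.1. So $\delta_n^!c$ can be computed on $W\times W$:
$$\delta_n^!c=(\Fr^n,1)^!(g\times g)^![\Gamma]=g^!(\Fr^n,1)^![\Gamma]=g^![\Gamma_n]$$
in $CH_0(g^{-1}(\Gamma_n))$. The projection formula and Lemma \ref{lmcount} give
\begin{equation}
\deg\delta_n^!c=m\cdot\Tr(\Fr^{n*}\Gamma^*:H^*_c(V_{\bar F},\Ql))\qquad(n\ge1).
\label{eqtwist}
\end{equation}

The operator $\psi^*$ on $H^{2d}(N_{\bar F},\Ql(d))$ is invertible by Proposition \ref{prpsi}.2, and $\Fr^*$ is invertible on $\bigoplus_jH^j_c(V_{\bar F},\Ql)$. Both spaces are finite dimensional. The product of the two characteristic polynomials has non-zero constant term, so both operators are annihilated by a polynomial of the form $1-\sum_{n\ge1}a_n\xi^n\in\Ql[\xi]$. In particular,
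$${\rm cl}(c)=\sum_{n\ge1}a_n\psi^{n*}{\rm cl}(c)\quad\text{in }H^{2d}(N_{\bar F},\Ql(d)).$$
The scheme $N$ is smooth and quasi-projective. Pulling back by $\delta$, applying the trace map of $Z$ and using (\ref{eqtwist}), we find
\begin{align*}
\deg\delta^!c=\sum_{n\ge1}a_n\deg\delta_n^!c
&=m\cdot\Tr\Bigl(\sum_{n\ge1}a_n\Fr^{n*}\Gamma^*:H^*_c(V_{\bar F},\Ql)\Bigr)\\
&=m\cdot\Tr(\Gamma^*:H^*_c(V_{\bar F},\Ql)).
\end{align*}

For general $F$, we specialize. The schemes, morphisms and cycles in the statement, and the rational equivalence expressing $c|_T=(g\times g)^![\Gamma]$, involve only finitely many elements of $F$. They therefore come from data over $S=\Spec A$, for a finitely generated subring $A\subset F$ containing $1/\ell$. We keep the same letters for these data and form products and $N$ over $S$. After shrinking $S$, the following conditions hold.
\begin{itemize}
\item $S$ is regular. The schemes $U$, $Z$ and $D_I$ are smooth over $S$ of the same relative dimensions as before, $Z$ is projective over $S$, $f$ is finite \'etale, $g$ is proper, and $\Gamma$ is open and closed in $V\times_UV\setminus\Delta_V$.
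\item $R$ is balanced, $R\cap(W\times_SW)=T$, $g_*[W]=m[V]$ and $c|_T=(g\times g)^![\Gamma]$.
\item The constructible sheaves $R^j\rho_!\Ql$ are smooth, where $\rho:V\to S$ is the structure map.
\end{itemize}
Let $s$ be a closed point of $S$. Its residue field is finite. We use intersection theory over the regular base $S$ (\cite{Fu} \S20.1). The Gysin map $i^!$ of the regular immersion $i:s\to S$ takes the class of a smooth $S$-scheme to the class of its fiber. It commutes with proper push-forward, with restriction to open subschemes and with other Gysin maps (\cite{Fu} Theorems 6.2 and 6.4). Hence the fibers at $s$, with the class $i^!c$, satisfy the hypotheses of the theorem, and (\ref{eqmain}) holds for them.

It remains to see that both sides of (\ref{eqmain}) are the same at $s$ as over $F$. The push-forward of $\delta^!c$ to $S$ is an integer multiple of $[S]$. By the same compatibilities, this integer is the left hand side both over $F$ and at $s$. On the right hand side, $\gamma$ induces an endomorphism of the smooth sheaf $R^j\rho_!\Ql$. By proper base change, its stalks are the operators $\Gamma^*$ on the cohomology of the geometric fibers. Their traces are constant, since $S$ is connected.
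\qed

\begin{cor}\label{corLef}
For every prime $\ell\ne p$, we have
$$\Tr(\Gamma^*:H^*_c(V_{\bar F},\Ql))=\deg\,(\Gamma,\Delta_{\overline V})^{\log}.$$
\end{cor}

\pf
Apply Theorem \ref{thmLef} to a projective model and divide by $m$.
\qed

\section{The Euler characteristic of a sheaf}

We recall the definition of the Swan class in \S3.1 and prove (\ref{eqGOS}) in \S3.2. In this section, $U$ is connected and smooth of dimension $d$.

\subsection{The Swan class}

Let $\cF$ be a smooth $\Flb$-sheaf on $U$. Choose a connected finite \'etale Galois covering $f:V\to U$ on which $\cF$ is constant. Let $G$ be its group and $M$ the representation of $G$ defined by $\cF$. We denote by $P\subset G$ the set of elements $\sigma\ne1$ whose order is a power of $p$; it is empty if $p=0$. For $\sigma\in P$, put
$$w_M(\sigma)=\dim M^\sigma-\frac{\dim M^{\sigma^p}/M^\sigma}{p-1}.$$
The scheme $V\times_UV\setminus\Delta_V$ is the disjoint union of the graphs $\Gamma_\sigma$ of the elements $\sigma\ne1$, and $\Gamma_\sigma^*=\sigma^*$.

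\begin{df}\label{dfSw}
{\rm (\cite{KS} Definitions 4.1.1, 4.2.1, 4.2.6 and 4.2.8)}

1. If $p>0$, the Swan class $\Sw(\cF)\in CH_0(\overline U\setminus U)_\Q$ is
$$\frac1{|G|}f_*\Bigl(\dim M\cdot(V\times_UV\setminus\Delta_V,\Delta_{\overline V})^{\log}-\sum_{\sigma\in P}w_M(\sigma)\,(\Gamma_\sigma,\Delta_{\overline V})^{\log}\Bigr).$$
If $p=0$, it is $0$.

2. The Swan class of a smooth $\Qlb$-sheaf is that of the $\Flb$-sheaf obtained by reducing a lattice.
\end{df}

Here $f_*$ is the push-forward by extensions of $f$ to compactifications. It preserves degrees. We prove (\ref{eqGOS}) for every choice of $V$ and of the lattice, so we have no need of the fact that $\Sw(\cF)$ is independent of these two choices.

\subsection{Proof of the formula}

For $\sigma\in G$, put $t_\ell(\sigma)=\Tr(\sigma^*:H^*_c(V_{\bar F},\Ql))$. Since $G$ acts freely on $V$, the complex $R\Gamma_c(V_{\bar F},{\mathbb Z}_\ell)$ is a perfect complex of ${\mathbb Z}_\ell[G]$-modules (\cite{DL} Proposition 3.5). We use two standard consequences, neither of which involves a compactification. First, characters of projective modules vanish at elements of order divisible by $\ell$ (\cite{Se} \S16.2), so that
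\begin{equation}
t_\ell(\sigma)=0\quad\text{if $\ell$ divides the order of $\sigma$}.
\label{eqvan}
\end{equation}
Second, by \cite{Il} Lemme 2.3,
\begin{equation}
\chi_c(U_{\bar F},\cF)=\frac1{|G|}\sum_{\ell\,\nmid\,{\rm ord}(\sigma)}t_\ell(\sigma)\,\beta_M(\sigma).
\label{eqBr}
\end{equation}
Here $\beta_M$ is the Brauer character: $\beta_M(\sigma)$ is the sum of the roots of unity of order prime to $\ell$ that lift the eigenvalues of $\sigma$ on $M$.

\begin{thm}\label{thmGOS}
Let $U$ be a connected smooth separated scheme of finite type over a perfect field $F$, and $\ell$ a prime invertible in $F$. Every smooth $\Flb$-sheaf or $\Qlb$-sheaf $\cF$ on $U$ satisfies
$$\chi_c(U_{\bar F},\cF)=\rank\cF\cdot\chi_c(U_{\bar F},\Ql)-\deg\Sw(\cF).$$
\end{thm}

\pf
The complex $R\Gamma_c$ of a lattice is perfect over its ring of coefficients, so a $\Qlb$-sheaf and its reduction have the same Euler characteristic. Thus $\chi_c(U_{\bar F},\Ql)=\chi_c(U_{\bar F},\Flb)$, and we may assume that $\cF$ is an $\Flb$-sheaf.

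For $\sigma\ne1$, Corollary \ref{corLef} shows that $t_\ell(\sigma)=\deg\,(\Gamma_\sigma,\Delta_{\overline V})^{\log}$ is rational and independent of $\ell$. Applying (\ref{eqvan}) to all primes other than $p$, we see that $t_\ell$ vanishes outside $P\cup\{1\}$. Corollary \ref{corLef} and Definition \ref{dfSw} now give
\begin{equation}
\deg\Sw(\cF)=\frac1{|G|}\sum_{\sigma\in P}(\dim M-w_M(\sigma))\,t_\ell(\sigma),
\label{eqdeg}
\end{equation}
both sides being $0$ if $p=0$.

As $t_\ell$ is a virtual character with rational values, it is constant on the set of generators of each cyclic subgroup. The average of the primitive $p^e$-th roots of unity is $1$ for $e=0$, is $-1/(p-1)$ for $e=1$, and is $0$ for $e\ge2$. So for $\sigma\in P$, the average of $\beta_M$ over the generators of $\langle\sigma\rangle$ is $w_M(\sigma)$. Hence (\ref{eqBr}), applied to $\cF$ and to the constant sheaf, becomes
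\begin{align*}
|G|\cdot\chi_c(U_{\bar F},\cF)&=\dim M\cdot t_\ell(1)+\sum_{\sigma\in P}w_M(\sigma)\,t_\ell(\sigma),\\
|G|\cdot\chi_c(U_{\bar F},\Ql)&=t_\ell(1)+\sum_{\sigma\in P}t_\ell(\sigma).
\end{align*}
Subtracting the first equality from $\dim M$ times the second and comparing with (\ref{eqdeg}), we obtain the theorem.
\qed

\end{document}
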